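# QUANTUM CAPTURE OF CARRIERS BY SCREENED CHARGED CENTRES: THRESHOLD JUMP, RESONANCES AND A LIMIT ON IMPURITY BREAKDOWN

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acoustic phonon capture by a screened Coulomb centre is calculated with the quantum states of the centre in place of classical energy diffusion. The capture coefficient does not decrease monotonically with screening. At the critical radius $r_c=0.84a_B$ it jumps from zero to a universal value, found in closed form. Just above $r_c$ it has a resonance that exceeds the diffusion result by a factor of order $v_B/s$, the ratio of the Bohr and sound velocities. For $s\ll v_B$ the leading term of the whole cascade is obtained at every fixed screening radius, apart from thresholds with nonzero angular momentum. A bound on the degree of ionization, independent of the cross section, restricts the screening mechanism of impurity breakdown.

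## 1. INTRODUCTION

At helium temperatures the lifetime of free carriers is set largely by capture at ionized shallow impurities. Lax [1] described this capture as a cascade of acoustic phonon transitions. Abakumov, Perel and Yassievich [2] reduced the cascade to classical diffusion in energy. Later work refined the kinetic description [3] and extended it to dipoles and to high doping [4,5]. A classical model with screening has been proposed for deep centres [6]. Quantum calculations for the lowest levels of the unscreened donor go back to [7].

Alekperov [8] applied the diffusion theory to a screened centre. He found that the cross section falls steadily with the screening radius $r_s$, argued that it vanishes at $r_s=a_B$, and proposed that this fall drives impurity breakdown. He noted that the diffusion method fails when few levels remain, and expected the true cross section to be still smaller there.

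To our knowledge this range has not been solved. The closest quantum results concern phonon capture by neutral centres in the zero radius model, reviewed in [2], and radiative capture near a threshold [9,10]. Radiative capture by a Yukawa potential has resonances, but capture into a level is suppressed as that level reaches the continuum [9].

Here we solve the few-level problem and obtain:

- the exact value to which the capture coefficient jumps at $r_c$, for any temperature and sound velocity, Eq. (16);
- a uniform asymptotic formula for the resonance above $r_c$, Eq. (18);
- the leading term of the full cascade between thresholds and across the excited S-thresholds, Eqs. (22) and (23);
- a bound on the ionization that no change of the cross section can overcome, Eq. (24).

The physical model is that of [8]: a parabolic band, a static screened potential, nondegenerate carriers, and one-phonon deformation potential transitions in the golden rule. All statements refer to this model.

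## 2. CAPTURE COEFFICIENT OF A SCREENED CENTRE WITH DISCRETE LEVELS

### 2.1. Basic equations

The potential is $U=-(e^2/\chi r)e^{-r/r_s}$. Let $m$ be the effective mass, $s$ the sound velocity, $\rho$ the crystal density, $E_c$ the deformation potential and $T$ the temperature in energy units. We use

$$a_B=\frac{\chi\hbar^2}{me^2},\quad Ry=\frac{\hbar^2}{2ma_B^2},\quad v_B=\frac{e^2}{\chi\hbar},\quad r_T=\frac{e^2}{\chi T},\quad l_0=\frac{\pi\hbar^4\rho}{2m^3E_c^2},$$

$$\nu=\frac{s}{v_B},\qquad \tau=\frac{Ta_B}{\hbar s},\qquad x=\frac{2ms^2}{T}=\frac{2\nu}{\tau},\qquad \alpha_*=\frac{\hbar^3}{4m^3s^2l_0}.$$

The capture coefficient $\alpha$ is the cross section multiplied by $\sqrt{8T/\pi m}$. The sign $\simeq$ means that a ratio tends to one, and $\asymp$ that it lies between positive constants.

In the diffusion theory [2,8] the coefficient $\alpha_D$ is proportional to $[\int_{-\infty}^0e^{E/T}dE/B(E)]^{-1}$, where $B(E)=\int(E-U)_+^2d^3r$. Without screening, $B=4\pi(e^2/\chi)^3/3|E|$ and the coefficient is

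$$\alpha_0=\frac{4\pi r_T^3}{3l_0}\sqrt{\frac{8T}{\pi m}}=\frac{32\sqrt{2\pi}}{3}\,\tau^{-5/2}\nu^{-1/2}\alpha_*.\tag{1}$$

With screening, $B(E)\le B(0)=2\pi(e^2/\chi)^2r_s$. Therefore

$$\alpha_D\le\frac{3r_s}{2r_T}\,\alpha_0=\frac{3r_s}{2a_B}\,\nu\tau\,\alpha_0,\tag{2}$$

with asymptotic equality as $r_s/r_T\to0$.

For the quantum problem we measure lengths in $r_s$ and energies in $\hbar^2/2mr_s^2$. The Hamiltonian is then $-\nabla^2-ZV$, with $V=e^{-r}/r$ and $Z=2r_s/a_B$. A phonon has energy $\eta q$, where $\eta=\nu Z$. The temperature is $\theta=\eta^2/x=\tau Z\eta/2$.

For a transition from state $i$ to a lower state $j$ the golden rule gives

$$w_{ij}=\alpha_*\,q^3\,\frac{\langle|M|^2\rangle}{1-e^{-\eta q/\theta}},\qquad M=\int\psi_j^*\psi_i\,e^{-i\mathbf q\cdot\mathbf r}d^3r,\qquad q=\frac{E_i-E_j}{\eta}.\tag{3}$$

The brackets average over the direction of $\mathbf q$. If $i$ is bound, the transition rate is $w_{ij}/r_s^3$. If $i$ is a scattering state $\psi_{\mathbf k}$ of unit incident amplitude, $w_{\mathbf kj}$ is a capture coefficient. We put $\alpha_j=\overline{w_{\mathbf kj}}$, where the bar denotes the Maxwell average with weight $(\pi\theta)^{-3/2}e^{-k^2/\theta}d^3k$.

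Let the bound energies be $-\kappa_j^2$, with $j=1$ the ground state. In equilibrium at concentration $n$, state $j$ has occupation $nr_s^3g_j$ relative to the empty centre, where $g_j=(4\pi/\theta)^{3/2}e^{\kappa_j^2/\theta}$. For $i$ above $j$, put $\Gamma_{ij}=\Gamma_{ji}=g_iw_{ij}$. The cascade capture coefficient is

$$\alpha=\min_{P:\,P_1=1}\Big[\sum_j\alpha_jP_j^2+\sum_{i<j}\Gamma_{ij}(P_i-P_j)^2\Big].\tag{4}$$

Indeed, by detailed balance the conditions for the minimum are the equations for Lax's sticking probabilities $P_j$, and the minimum equals $\sum_j\alpha_jP_j$. This is the usual network form of a reversible master equation [11].

Levels appear at $r_s/a_B=0.8399$ (1S), $3.22$ (2S), $4.54$ (2P), and so on [12]. We call the first threshold $r_c$. For $r_s\le r_c$ there is no bound state and $\alpha=0$. Between the first two thresholds $\alpha=\alpha_1$.

### 2.2. Wave functions near a threshold

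On continuous functions with norm $\sup e^{-r/4}|\psi|$, consider

$$G_p\psi(\mathbf r)=\int\frac{e^{-p|\mathbf r-\mathbf r'|}}{4\pi|\mathbf r-\mathbf r'|}V(r')\psi(\mathbf r')\,d^3r'.$$

This operator is compact and analytic for $\operatorname{Re}p>-1/4$. Bound states satisfy $\psi=ZG_\kappa\psi$. Scattering states satisfy $\psi_{\mathbf k}=e^{i\mathbf k\cdot\mathbf r}+ZG_{-ik}\psi_{\mathbf k}$.

We use the standard fact that $\sup|\psi_{\mathbf k}|$ is uniformly bounded for $k\ge k_0>0$ and bounded $Z$ [13]. Constants in estimates involving $\psi_{\mathbf k}$ are allowed to grow as a fixed power of $1+k$, which is harmless in Maxwell averages.

Call the Fourier transform $f=\widehat{ZV\psi}$ the *source* of $\psi$. We measure sources by the norm

$$\|f\|=\sup_{\mathbf Q}\,(1+Q^2)\big(|f|+|\nabla f|+|\nabla\nabla f|\big).$$

If $\psi=G_p\zeta$, then

$$(1-\nabla^2)(V\psi)=4\pi\psi(0)\delta(\mathbf r)-2\nabla V\cdot\nabla\psi-p^2V\psi+V^2\zeta .$$

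The gradient $\nabla\psi$ is at most logarithmically singular, so the last three terms are integrable with weight $1+r^2$. The map from $\zeta$ to $f$ is therefore bounded and analytic in $p$. By the Riemann–Lebesgue lemma,

$$Q^2f(\mathbf Q)\to4\pi Z\psi(0)\qquad(Q\to\infty).\tag{5}$$

The source of a plane wave, $4\pi Z/(1+|\mathbf Q-\mathbf k|^2)$, also has finite norm and obeys (5).

Let $Z_0$ be an S-threshold that does not coincide with a threshold of another level. The first threshold $Z_c$ is of this kind, because $G_0$ has a positive kernel. Then $1-Z_0G_0$ has the single null vector $\varphi=u(r)/r$, where

$$u''+Z_0Vu=0,\qquad u(0)=0,\qquad u(\infty)=1.\tag{6}$$

We follow the standard threshold expansion [14]. The operator $G_p$ is symmetric in the form $(\psi,\zeta)=\int V\psi\zeta\,d^3r$. We have $(\varphi,1)=4\pi/Z_0$ and $(\varphi,\varphi)=4\pi c_0$, where $c_0=\int_0^\infty Vu^2dr$.

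Since $\partial_pG_p|_{p=0}=-(1,\cdot)/4\pi$, the eigenvalue $\mu(p)$ of $G_p$ near $1/Z_0$ has $\mu'(0)=-1/(Z_0^2c_0)$. Define a real $\kappa$ by $Z\mu(\kappa)=1$, so that $\kappa\simeq c_0(Z-Z_0)$. Put $z=\kappa+ik$. For small $|z|$,

$$1-Z\mu(-ik)=-\frac{z}{Z_0c_0}\,[1+O(|z|)].$$

The rest of the resolvent is bounded. Projecting the plane wave on the eigenvector gives

$$\psi_{\mathbf k}=-\frac{\varphi+O(|z|)}{z},\qquad f_{\mathbf k}=-\frac{F+O(|z|)}{z},\tag{7}$$

where $F=\widehat{Z_0V\varphi}$ and $F(0)=4\pi$. For $k\ge k_0$, (7) follows from the uniform bound on $\psi_{\mathbf k}$.

For $\kappa>0$ there is a shallow level, labelled $b$, of energy $-\kappa^2$. Before normalization its source is radial and equals $4\pi+O(\kappa+Q^2)$. By Parseval's formula its squared norm is $2\pi/\kappa+O(1)$. Hence

$$\psi_b=\sqrt{\frac\kappa{2\pi}}\,[\varphi+O(\kappa)],\qquad f_b=\sqrt{\frac\kappa{2\pi}}\,[F+O(\kappa)],\qquad \hat\psi_b=\sqrt{8\pi\kappa}\Big[\frac{1+O(\kappa)}{Q^2+\kappa^2}+O(1)\Big].\tag{8}$$

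### 2.3. The matrix element

The amplitude for capture into the shallow level is $M=\hat\psi_b(\mathbf q-\mathbf k)+I_{\kappa,k}[f_b,f_{\mathbf k}]$, where

$$I_{\kappa,k}[f_1,f_2]=\int\frac{d^3Q}{(2\pi)^3}\,\frac{f_1(\mathbf q-\mathbf Q)\,f_2(\mathbf Q)}{(|\mathbf q-\mathbf Q|^2+\kappa^2)(Q^2-k^2-i0)}.\tag{9}$$

Put $K=k/\eta$, $\lambda=\kappa/\eta$ and $y=K^2+\lambda^2$. Energy conservation gives $q=\eta y$ and $q/|z|=\sqrt y$. We need two estimates of $M$.

**An estimate for all $y$.** Define

$$\Delta=(1+y)^2-4K^2=[(K-1)^2+\lambda^2][(K+1)^2+\lambda^2],\qquad L=1+\big|\ln|K-1|\big|.$$

If $\vartheta$ is the angle between $\mathbf k$ and $\mathbf q$, then $\kappa^2+|\mathbf q-\mathbf k|^2=\eta^2y(1+y-2K\cos\vartheta)$. By (8),

$$q^{3/2}\hat\psi_b(\mathbf q-\mathbf k)=\frac{\sqrt{8\pi\lambda y}\,[1+O(\kappa)]}{1+y-2K\cos\vartheta}+O(\sqrt{\lambda y}).$$

The angular mean of $(1+y-2K\cos\vartheta)^{-2}$ is $1/\Delta$. The mean of $(1+y-2K\cos\vartheta)^{-1}$ is $O(L)$.

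In (9) we join the denominators with a Feynman parameter $t$ and write the sources in coordinate space. For source points $\mathbf r'$ and $\mathbf r''$, the $Q$ integral gives a phase times $e^{-\omega|\mathbf r'-\mathbf r''|}/8\pi\omega$. Here $\operatorname{Re}\omega\ge0$ and

$$\omega^2=\eta^2y\,h(t),\qquad h(t)=t(1-t)y+t-K^2/y .$$

The $L^1$ norms of $V\psi_b$ and $V\psi_{\mathbf k}$ are $O(\sqrt\kappa)$ and $O(1/|z|)$. Therefore

$$q^{3/2}|I_{\kappa,k}|\le C\sqrt{\lambda y}\int_0^1|h|^{-1/2}dt .$$

For $y\le1/4$ we have $h'\ge3/4$, and the integral is bounded. For $y>1/4$ the roots of $h$ are separated by $\sqrt\Delta/y$. This is at least $\frac12\min(1,|K-1|)$, because $\sqrt\Delta\ge\max(|K-1|,|y-1|)$. The integral is then $O(L)$. Squaring and averaging, we obtain

$$q^3\langle|M|^2\rangle=\frac{8\pi\lambda y}{\Delta}\,[1+O(\kappa)]+O(\lambda yL^2).\tag{10}$$

**An estimate for large $y$.** Let $D(q)=q^{-2}(1+q^2)^{-1}$. For any $\kappa\ge0$, any sources of unit norm, and $q\ge8|\kappa+ik|$,

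$$|I_{\kappa,0}|\le CD(q)\min(q,1),\qquad|I_{\kappa,k}-I_{\kappa,0}|\le CkD(q),\qquad|I_{\kappa,0}-I_{0,0}|\le C\kappa D(q).\tag{11}$$

To prove this, split the integral into the half-space $A$, where $Q<|\mathbf q-\mathbf Q|$, and its complement. In $A$ we have $|\mathbf q-\mathbf Q|\ge\max(Q,q/2)$. The first bound follows from

$$\int D(Q)\,D(\max(Q,q/2))\,d^3Q\le CD(q)\min(q,1)$$

and symmetry.

For the second bound, the ball $Q<2k$ lies in $A$. There the factor multiplying $(Q^2-k^2-i0)^{-1}$ is $O(D(q))$, and its gradient is $O(D(q)(1+1/q))$. The ball thus contributes $O(kD(q))$ to each of the two integrals. Outside the ball the two propagators differ by $O(k^2/Q^4)$, which contributes $O(kD(q))$ in $A$. In the complement the relative change is $O(k^2/q^2)$, and the first bound applies.

For the third bound, the relative change in $A$ is $O(\kappa^2/q^2)$. In the complement we use $|f_2|/Q^2\le CD(q)$ and $\int\kappa^2d^3Q/[Q^2(Q^2+\kappa^2)]=2\pi^2\kappa$. This proves (11).

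Now $I_{0,0}[F,F]$ is the Fourier transform of $\varphi^2$. It equals $2\pi^2\Phi(q)/q$, where

$$\Phi(q)=\frac2\pi\int_0^\infty u^2(r)\,\frac{\sin qr}{r}\,dr,\qquad\Phi(+0)=1.\tag{12}$$

For $y\ge64$ the condition of (11) holds, and $\hat\psi_b(\mathbf q-\mathbf k)=O(\sqrt\kappa\,D(q))$. Equations (7), (8) and (11) give

$$M=-\frac1z\sqrt{\frac{\kappa}{2\pi}}\Big[\frac{2\pi^2\Phi(q)}{q}+O(|z|D(q))\Big].$$

Consequently

$$q^3\langle|M|^2\rangle=2\pi^3\lambda\,\Big|\Phi(q)+O\Big(\frac{|z|+y^{-1/2}}{(1+q)^3}\Big)\Big|^2.\tag{13}$$

At the first threshold $\Phi$ has no zeros. Indeed, $\varphi$ is a positive multiple of $\lim_n(Z_cG_0)^n1$ in $L^2(V d^3r)$. Every iterate has a nonnegative source, since $\hat V>0$. So $F\ge0$, and the relation $F=Z_c(2\pi)^{-3}\hat V*(F/Q^2)$ gives $F\ge c/(1+Q^2)$. Restricting $I_{0,0}[F,F]$ to $Q<q/2$ then gives a lower bound that matches (11). Thus

$$\Phi(q)\asymp(1+q)^{-3}.\tag{14}$$

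### 2.4. The jump at the critical radius

The Maxwell weight, multiplied by the phonon factor of (3), is

$$\frac4{\sqrt\pi}\,x^{3/2}\,\frac{K^2e^{-xK^2}}{1-e^{-xy}}\,dK.\tag{15}$$

Let $r_s\downarrow r_c$ at fixed $T$ and $s$, so that $\lambda\to0$. Since $y/(1-e^{-xy})\le y+1/x$, the last term of (10) contributes $O(\lambda)$. In the first term $\lambda/\Delta\to(\pi/4)\delta(K-1)$. Hence

$$\boxed{\ \lim_{r_s\downarrow r_c}\alpha=\alpha_+=8\pi^{3/2}\alpha_*\frac{x^{3/2}}{e^x-1}=\Big(\frac{2\pi\hbar^2}{mT}\Big)^{3/2}\frac{2s/l_0}{e^{2ms^2/T}-1}\ }\tag{16}$$

This value is positive and contains no parameter of the potential.

The origin of the jump is simple. As $\kappa\to0$ the momentum distribution of the bound state collapses to zero, and one phonon can bring a carrier of momentum $2ms$ to rest. The last fraction in (16) is the phonon absorption rate of a carrier at rest, as detailed balance requires.

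### 2.5. The resonance

Let $\varepsilon$ be the binding energy of the ground state and $E$ the energy of the incident carrier, both in ordinary units. Put $q_0=\kappa^2/\eta=\varepsilon r_s/\hbar s$ and

$$R=\overline{\left[\frac{\Phi^2\big((E+\varepsilon)r_s/\hbar s\big)}{1-e^{-(E+\varepsilon)/T}}\right]}.$$

We let $\varepsilon/Ry$, $T/Ry$ and $x$ tend to zero, with no relation imposed between them. Then $\kappa$, $\theta$ and $\eta=\sqrt{x\theta}$ all tend to zero.

We first bound $R$ from below. Put $d=\min(\theta,\eta+\kappa^2)$. Carriers with $k^2<d$ make up a fraction $\asymp(d/\theta)^{3/2}$. For them $\Phi(q)\asymp\Phi(q_0)$, and the phonon factor is at least $\theta/2d$. So $R\ge c\,\Phi^2(q_0)\min(1,\sqrt{\eta/\theta})$, and

$$\sqrt x\,\Phi^2(q_0)=o(R).\tag{17}$$

Fix $Y\ge64$ and divide the average at $y=Y$.

For $y>Y$ we use (13). By (14), the weight in $R$ is comparable to the Maxwell weight times a decreasing function of $k$. The mean of an increasing function of $k$ is therefore at most a constant times its Maxwell mean. The error in (13) thus contributes $\lambda R\,[O(Y^{-1/2})+o(1)]$ to $\alpha/\alpha_*$.

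The region $y<Y$ exists only if $\lambda^2<Y$, in which case $\Phi(q_0)\to1$. In this region (15) equals $(4/\sqrt\pi)\sqrt x\,(K^2/y)[1+o(1)]\,dK$. Its share of $R$ is $O_Y(\sqrt x)$, which is $o(R)$ by (17).

Its contribution to $\alpha$ follows from (10) and the identity $\int_0^\infty\lambda K^2dK/\Delta=\pi/4$. The part $y>Y$ of this integral is $O(\lambda)$. The contribution is therefore

$$8\pi^{3/2}\alpha_*\sqrt x\,[1+o(1)]+O_Y(\alpha_*\lambda\sqrt x)=\alpha_+[1+o(1)]+o(\alpha_*\lambda R).$$

If instead $\lambda^2\ge Y$, then (17) shows that $\alpha_+\Phi^2(q_0)$ is negligible beside $\alpha_*\lambda R$. Letting $Y\to\infty$ last, we find in all cases

$$\boxed{\ \alpha\simeq\alpha_+\Phi^2\Big(\frac{\varepsilon r_s}{\hbar s}\Big)+2\pi^3\alpha_*\sqrt{\frac{\varepsilon}{2ms^2}}\;R\ }\tag{18}$$

The potential enters through $\varepsilon$ and the parameter-free function $\Phi$. Setting $\Phi=1$ gives the zero radius limit, which misses the cutoff at phonon energies of order $\hbar s/r_s$.

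Now fix $\tau$ and $\xi=\varepsilon/T>0$, and put $\tau_c=\tau r_c/a_B$. As $\nu\to0$, (1) and (18) give

$$\frac{\alpha}{\alpha_0}\to\frac{3\pi^2}{16}\,\tau^3\sqrt\xi\int_0^\infty\frac{\sqrt t\,e^{-t}\,\Phi^2(\tau_c(t+\xi))}{1-e^{-t-\xi}}\,dt.\tag{19}$$

The right side is positive and independent of $\nu$. It behaves as $\xi^{1/2}$ for small $\xi$ and as $\xi^{-11/2}$ for large $\xi$. Thus $\alpha$ has a maximum at $r_s-r_c\asymp a_B\sqrt\nu$.

By (2), this maximum exceeds the diffusion value by a factor of order $1/\nu=v_B/s$. At $\xi=1/\tau_c$ the right side of (19) grows as $\tau^2$. For large $\tau$ the screened centre therefore exceeds even the classical unscreened value $\alpha_0$.

### 2.6. The cascade through several levels

Keep $\tau$ fixed. Let $\nu\to0$ and $Z\to Z^*>Z_c$, where $Z^*$ is not a threshold of a level with nonzero angular momentum. Call the bound states present at $Z^*$ *deep*, and define

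$$\Lambda=64\pi^2Z^2\eta^5\alpha_*\sum_{\text{deep S-levels}}\frac{\psi_j^2(0)}{\kappa_j^{10}}.\tag{20}$$

Consider a transition into a deep state $j$. The initial state $i$ is a slow carrier or the shallow level, or, when $j=1$, an excited deep S-level. In all these cases $q\asymp1/\eta\to\infty$.

Write $\psi_i=a_i\tilde\psi_i$. Here $a_i=-1/z$ for (7), $a_i=\sqrt{\kappa/2\pi}$ for (8), and $a_i=1$ otherwise. The functions $\tilde\psi_i$ and their sources converge. For a carrier away from thresholds, this holds because $1-Z^*G_0$ is invertible.

By (11) we may set $k=0$ in the denominator of the convolution (9). On the half-space $A$, the first factor multiplied by $q^4$ is bounded, and by (5) it tends to $4\pi Z\psi_j(0)$. The second factor is dominated by the integrable function $C|a_i|D(Q)$. Its integral is $\psi_i(0)$, less 1 if $\psi_i$ contains a plane wave, and the plane wave term restores this 1. On the other half-space the two factors exchange roles. Dominated convergence gives the cusp formula

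$$q^4M=8\pi Z\,\psi_j(0)\psi_i(0)+o(|a_i|).\tag{21}$$

For all $k$, (11) also gives $q^4M=O(|a_i|)$, so (21) may be used in Maxwell averages. Only S-levels have $\psi_j(0)\ne0$. From (3),

$$\sum_{\rm deep}\alpha_j\simeq\Lambda\,\overline{|\psi_{\mathbf k}(0)|^2},\qquad\sum_{\rm deep}\Gamma_{bj}\simeq\Lambda g_b\psi_b^2(0),$$

and the deep S-levels alone give the same sums.

Setting $P_j=1$ on all deep states gives an upper bound for (4). To see that it is attained, take an excited deep S-level $j$. Formula (21) gives $\Gamma_{j1}\ge c\alpha_*\eta^5g_j$, which is exponentially larger than both $\alpha_j$ and $\Gamma_{bj}$. At the minimum of (4), $(1-P_j)^2\le\alpha/\Gamma_{j1}$.

Drop from (4) the terms that join two deep states, and those that involve deep states of nonzero angular momentum. This can only lower the sum. In what remains, replace each deep $P_j$ by 1. By the triangle inequality, the square root of the sum changes by at most

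$$\Big[\alpha\sum_j(\alpha_j+\Gamma_{bj})/\Gamma_{j1}\Big]^{1/2}=o(\sqrt\alpha),$$

where $j$ runs over the excited deep S-levels. The upper bound is therefore asymptotically exact.

If $Z^*$ is not a threshold, we obtain

$$\boxed{\ \alpha\simeq\Lambda\,|\psi_{\mathbf k=0}(0)|^2\ }\tag{22}$$

If $Z^*$ is an S-threshold, minimization over the remaining variable $P_b$ gives

$$\boxed{\ \alpha\simeq\Lambda\varphi^2(0)\,\overline{(\kappa^2+k^2)^{-1}}+\Big[\frac1{\alpha_b}+\frac{2\pi}{\Lambda\varphi^2(0)\,\kappa g_b}\Big]^{-1}\ }\tag{23}$$

The second term is present only for $\kappa>0$.

In (23), $\alpha_b$ is given by (18) with the function $u$ of that threshold and the binding energy $\varepsilon$ of the shallow level. The corresponding $\Phi$ may have zeros. However, it is analytic, $\Phi(0)=1$, and $q^3\Phi\to4Z^*\varphi^2(0)/\pi$ by the argument for (21). Its zeros are therefore finite in number. At fixed $\tau$ the thermal spread of $q$ is of order one, so $R\asymp(1+q_0)^{-6}$. Together with $|\Phi|\le C(1+q)^{-3}$, this replaces (14) in the derivation of (18).

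For $\xi=\varepsilon/T\ge1$, the two coefficients combined in series in (23) are of order $\alpha_*\nu^{-1/2}\xi^{-11/2}$ and $\alpha_*\nu^4\xi^{1/2}e^\xi$. They cross at $\xi\simeq\frac92\ln(1/\nu)$. At fixed $\tau$ the results compare as follows.

| Screening radius | Quantum $\alpha/\alpha_0$ | Diffusion $\alpha_D/\alpha_0$ |
|---|---|---|
| $r_s\downarrow r_c$ | $\simeq\frac{3\pi}{4}\nu\tau^2$ | $\asymp\nu$ |
| Peak above $r_c$ | $\asymp1$ | $\asymp\nu$ |
| Peak above an excited S-threshold | $\asymp[\ln(1/\nu)]^{-11/2}$ | $\asymp\nu$ |
| Between thresholds | $\asymp\nu^{11/2}$ | $\asymp\nu$ |

Capture by a strongly screened centre is thus a sequence of peaks and deep minima. The diffusion formula has the wrong order of magnitude at both.

### 2.7. Application to GaAs and range of validity

Take $m=0.067m_0$, $\chi=12.5$, $s=5.2\cdot10^5$ cm/s and $T=4.2$ K. Then $\nu=0.030$, $\tau=1.04$ and $x=0.057$.

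The exact limit (16) gives $\alpha_+=0.074\,\alpha_0$, whereas (2) gives $\alpha_D\le0.04\,\alpha_0$ at $r_c$. At the point where the last level disappears, the quantum coefficient is already almost twice the diffusion value. At $r_s=a_B$, where [8] expects no capture, the binding energy is $0.021\,Ry$ [12]. This corresponds to $\xi=0.33$, inside the resonance.

In a real crystal, level broadening smooths the jump, and processes omitted here will partly fill the minima. If the deformation potential is itself screened, (3) acquires the factor $q^4/(1+q^2)^2$. This strongly reduces the jump, but leaves the order of the peak (19) unchanged, since the peak comes from $q\sim1$.

## 3. A LIMIT ON IMPURITY BREAKDOWN BY SCREENING OF CAPTURE

In the mechanism of [8], a growth of $n$ reduces capture, which makes $n$ grow further. Section 2 shows that screening can also increase capture. We now bound the effect of this feedback, whatever its sign.

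Suppose the electric field heats the carriers to a Maxwell distribution with $T_e\ge T$, while the phonons remain at $T$. At every $k$ this distribution is at least $\gamma=(T/T_e)^{3/2}$ times the equilibrium one. The capture coefficients of the hot carriers therefore satisfy $\alpha_j^{e}\ge\gamma\alpha_j$.

Let $N^+$ and $N^0$ be the concentrations of ionized and neutral donors. Write the concentration of donors in state $j$ as $N^+nr_s^3g_j\rho_j$. By detailed balance, the stationary equations are

$$\alpha_j\rho_j+\sum_i\Gamma_{ij}(\rho_j-\rho_i)=\alpha_j^{e}.$$

We assume that every level exchanges carriers with the band, directly or through other levels. The matrix on the left is then positive definite with nonpositive off-diagonal entries, so its inverse has nonnegative entries.

This matrix maps $\rho_j-\gamma$ to $\alpha_j^e-\gamma\alpha_j\ge0$. Hence $\rho_j\ge\gamma$ for all $j$, and $N^0\ge\gamma N^+nr_s^3g_1$.

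Since $U\le-e^2/\chi r+e^2/\chi r_s$, the ground state binding energy satisfies $\varepsilon\ge Ry-e^2/\chi r_s$. For every $r_s>r_c$, therefore,

$$\boxed{\ \frac{nN^+}{N^0}\le\Big(\frac{mT_e}{2\pi\hbar^2}\Big)^{3/2}e^{-\varepsilon/T}\le\Big(\frac{mT_e}{2\pi\hbar^2}\Big)^{3/2}\exp\Big(-\frac{Ry}{T}+\frac{r_T}{r_s}\Big)\ }\tag{24}$$

No cross section appears in this bound. Screening can raise it only by lowering the binding energy.

As an example, take GaAs at 4.2 K with $N_D=10^{14}$ cm$^{-3}$, any compensation, and $T_e\le100$ K. Let $r_s$ be the Debye radius of the free carriers. Since $n\le N_D$, we have $r_T/r_s\le6.37\sqrt{T/T_e}$, while $Ry/T=16.1$. The right side of (24) is then below $2.2\cdot10^{10}$ cm$^{-3}$.

Using $N^+\ge n$ and $N^0\le N_D$, we find $n\le1.5\cdot10^{12}$ cm$^{-3}$ in every stationary state. Under these conditions, heating and screening of phonon capture cannot free more than 1.5% of the donor electrons. A strongly ionized state requires a process outside the model, such as impact ionization or lowering of the barrier by the field. The bound does not address the effect of screening on the mobility, which is also discussed in [8].
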